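\documentclass[11pt, a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\problemdef}[3]{
  \begin{center}
  \fbox{\parbox[c]{0.85\textwidth}{
    \textsc{\large #1}

    \textbf{Input:} #2 \\
    \textbf{Goal:} #3}}
  \end{center}}

\title{Two Cycles Suffice:\\ A Short Hardness Proof for Odd and Even Cycle-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{cycle-factor} of a directed or undirected graph partitions its vertices into cycles. One may ask for a cycle-factor in which every cycle is odd, every cycle is even, some cycle is odd, or some cycle is even. H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o, and Yamaguchi proved that these four problems are NP-complete for subcubic directed and undirected graphs. Their proof relies on Barrington's theorem. We give a short proof that assumes only the NP-completeness of \textsc{3-SAT}. It uses a single type of gadget and produces graphs of linear size in which every cycle-factor consists of exactly two cycles of the same parity, so that all the variants are settled together.
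\end{abstract}

\section{Introduction}

A parity condition can change the complexity of a combinatorial problem entirely, and cycle-factors are a good example. A \emph{cycle-factor} of a graph, directed or undirected, is a set of cycles such that each vertex lies on exactly one of them. Its existence can be tested in polynomial time by matching techniques (see~\cite{Schrijver}). Call a cycle \emph{odd} or \emph{even} according to its number of vertices. H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o, and Yamaguchi~\cite{HKMPSY} studied the following problems.

\problemdef{$\forall$Odd (resp.\ $\forall$Even) Cycle-Factor}
  {A directed or undirected graph $G$.}
  {Decide whether $G$ has a cycle-factor all of whose cycles are odd (resp.\ even).}

\problemdef{$\exists$Odd (resp.\ $\exists$Even) Cycle-Factor}
  {A directed or undirected graph $G$.}
  {Decide whether some cycle-factor of $G$ has an odd (resp.\ even) cycle.}

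Their main theorem says that the four problems are $\NP$-complete in both settings, even for subcubic graphs. The purpose of this paper is to give a simpler proof of it. A cycle-factor serves as a certificate for each problem, so only hardness needs an argument.

\subsection{Related Work}

\paragraph{Cycle-factors with parity constraints.}
Bang-Jensen and Bessy~\cite{BJB} derived the hardness of the two $\forall$-variants in digraphs from that of the $2$-linkage problem. For cubic undirected graphs, \textsc{$\forall$Even Cycle-Factor} is equivalent to $3$-edge-colorability, which is $\NP$-complete by Holyer~\cite{Holyer}. The last variant to be classified was \textsc{$\exists$Even Cycle-Factor}. It was left open in the first version of~\cite{HKMPSY} and settled in the revised version, whose proof is the only one we know. By contrast, an even dicycle that need not extend to a cycle-factor can be detected in polynomial time~\cite{McCuaig,RST}.

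\paragraph{The proof via permutation programs.}
A reduction to an $\exists$-variant has to control every cycle of every cycle-factor, including the factors that encode unsatisfying assignments. In~\cite{HKMPSY}, this control comes from Barrington's theorem~\cite{Barrington}, which turns a formula into a product of variable-dependent permutations in $S_5$ that takes only two possible values. The permutations are brought into a normal form and realized by gadgets. A second family of gadgets synchronizes the occurrences of each variable, and the parities are then tuned for each variant. We keep two ideas from that proof: simulating a program that reads its variables repeatedly, and replacing vertices by short paths to obtain subcubic and undirected instances.

\paragraph{Trees and cycles.}
Our other ingredients also have classical antecedents. Walking around the trees of a forest turns the question of whether two nodes are in the same tree into the question of whether they are on the same cycle. This device appears in the work of Cook and McKenzie~\cite{CM} on logarithmic space and in the reversible simulation of Lange, McKenzie, and Tapp~\cite{LMT}. Offering a vertex several arcs into which it may be inserted is the clause gadget of the textbook reduction to the directed Hamiltonian path problem~\cite{Sipser}. Finally, the factors of a digraph with all in- and out-degrees two are known to be described by its alternating cycles; see Ramanath~\cite{Ramanath}. We use no theorem from these works.

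\subsection{Our Results and Organization}

We prove the hardness of the four problems for subcubic digraphs (Theorem~\ref{thm:directed}) and for subcubic undirected graphs (Theorem~\ref{thm:undirected}). The key point is that \emph{inserting a path into a cycle does not change the number of cycles}. We arrange that every cycle-factor arises from two fixed cycles by such insertions. If the number of vertices is even, the two cycles have the same parity, and the $\exists$- and $\forall$-variants become the same question.

As the number of cycles is controlled automatically, we need no permutation programs. The program that simply reads the formula from left to right is enough, and one gadget per variable both simulates it and keeps the readings consistent. The reduction is moreover parsimonious and of linear size (Remark~\ref{rem:size}). The results of~\cite{HKMPSY} on planar and mixed graphs rest on separate reductions and are not revisited here.

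Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:directed} contains the reduction for digraphs, and Section~\ref{sec:undirected} shows that it still works when the orientation is forgotten.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\dots,n\}$, and $uv$ for an arc with \emph{tail} $u$ and \emph{head} $v$. A dipath may consist of one vertex, which is then both its first and its last vertex. A dicycle has at least two vertices. A graph or digraph is \emph{subcubic} if no vertex meets more than three edges or arcs.

We identify a cycle-factor with its set of arcs or edges. In a digraph it is a \emph{$(1,1)$-factor}, that is, a set containing exactly one arc entering and exactly one arc leaving each vertex. In an undirected graph it is a \emph{$2$-factor}, that is, a set containing exactly two edges at each vertex. The problems are named accordingly.

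\section{Directed Problems}\label{sec:directed}

This section is devoted to the directed half of the main theorem of~\cite{HKMPSY}, in a slightly stronger form.

\begin{theorem}\label{thm:directed}
For subcubic digraphs, each of \textsc{$\forall$Odd}, \textsc{$\forall$Even}, \textsc{$\exists$Odd}, and \textsc{$\exists$Even $(1,1)$-Factor} is $\NP$-complete. The hardness persists for instances in which every $(1,1)$-factor consists of exactly two cycles.
\end{theorem}

We describe the evaluation of a formula as a walk in Section~\ref{sec:program}, and encode this walk in a digraph in Section~\ref{sec:construction}. In Section~\ref{sec:proof}, we determine the $(1,1)$-factors of this digraph and then fix the parities and the degrees in a single step.

\subsection{From 3-SAT to Branching Program}\label{sec:program}

We reduce from the following $\NP$-complete problem~\cite{Karp}.

\problemdef{3-SAT}
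  {A conjunction $\Phi$ of $m$ clauses, each a disjunction of three literals (not necessarily distinct) over a set $X$ of variables.}
  {Decide whether some assignment $\phi\colon X\to\{0,1\}$ satisfies $\Phi$.}

We may assume that $m\ge 2$ and that every variable occurs in $\Phi$. Number the literal occurrences $1,\dots,N$ from left to right, where $N=3m$, and let $x_k$ be the variable of the $k$-th one. The \emph{nodes} are the numbers in $[N]$ and two \emph{sinks} $\top$ and $\bot$. For $k\in[N]$ and $i\in\{0,1\}$, define a node $\nxt(k,i)$ as follows.
\begin{itemize}
\item If the value $x_k=i$ makes the $k$-th literal true, then $\nxt(k,i)$ is the first occurrence in the following clause, or $\top$ if there is no following clause.
\item Otherwise, $\nxt(k,i)$ is $k+1$, or $\bot$ if $k$ is the last occurrence in its clause.
\end{itemize}
Thus $\nxt(k,i)$ is a sink or is larger than $k$. The \emph{walk} of an assignment $\phi$ starts at node $1$ and moves from $k$ to $\nxt(k,\phi(x_k))$ until it reaches a sink. It searches each clause in turn for a true literal, so it ends at $\top$ if $\phi$ satisfies $\Phi$, and at $\bot$ otherwise.

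\subsection{From Branching Program to $(1,1)$-Factor}\label{sec:construction}

\paragraph{Blocks and Slots.}
For each node $w$, create a digraph $B_w$ on new vertices that has exactly one arc $e_{k,i}$ for each pair $(k,i)$ with $\nxt(k,i)=w$. These arcs are arranged, in any order, into a dipath if $w\in[N]$ and into a dicycle if $w$ is a sink. In particular, $B_1$ is a single vertex $s$, and the dicycles $B_\top$ and $B_\bot$ have lengths $3$ and $m$. Choose a vertex $t_\top$ of $B_\top$ and a vertex $t_\bot$ of $B_\bot$.

The arcs $e_{k,i}$ are called \emph{slots}. The \emph{blocks} are the dipaths $B_1,\dots,B_N$ together with some one-vertex dipaths, called \emph{spacers}, that are introduced below. To \emph{insert} a block $P$ with first vertex $a$ and last vertex $b$ into a slot $e=uv$ is to replace $e$ by the two arcs of
\[ I(P,e)=\{ua,\ bv\}. \]

\paragraph{Gadgets for Variables.}
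Let $x\in X$, and let $k_1<\dots<k_q$ be the nodes $k$ with $x_k=x$. Create $q-1$ new spacers $Z_1,\dots,Z_{q-1}$. The \emph{row} of $x$ is the following alternating sequence of slots and blocks:
\[
e_{k_1,0},\ B_{k_1},\ e_{k_1,1},\quad Z_1,\quad e_{k_2,0},\ B_{k_2},\ e_{k_2,1},\quad Z_2,\quad \dots,\quad Z_{q-1},\quad e_{k_q,0},\ B_{k_q},\ e_{k_q,1}.
\]
Rename its terms $f_0,P_1,f_1,\dots,P_r,f_r$, where $r=2q-1$. The value $x=0$ will insert every block of the row into the slot on its left, and $x=1$ will insert every block into the slot on its right. In both cases one slot stays empty. The corresponding arc sets, shown in Figure~\ref{fig:row}, are
\[
R_x^0=\{f_r\}\cup\bigcup_{j=1}^{r} I(P_j,f_{j-1})
\qquad\text{and}\qquad
R_x^1=\{f_0\}\cup\bigcup_{j=1}^{r} I(P_j,f_j).
\]

Let $D$ be the digraph whose vertices are those of the $B_w$ and of the spacers, and whose arc set is $\bigcup_{x\in X}(R_x^0\cup R_x^1)$. Note that only the first and the last slot of each row are arcs of $D$. There are no loops, since a slot is vertex-disjoint from the blocks next to it in its row.

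\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vtx/.style={circle,fill=black,inner sep=1.5pt},
  lbl/.style={font=\scriptsize},
  myArc/.style={line width=1pt,-{Stealth[length=2mm]}}]
  \foreach \p/\y in {0/0,1/-2.7} {
    \node at (-1.3,\y+0.6) {$R_x^{\p}$};
    \foreach \n in {0,1,2,3} {
      \node[vtx,label={[lbl]below:$u_{\n}$}] (u\p\n) at (3.2*\n,\y) {};
      \node[vtx,label={[lbl]below:$v_{\n}$}] (v\p\n) at (3.2*\n+1.2,\y) {};
    }
    \foreach \n in {1,3} {
      \node[vtx,label={[lbl]above:$a_{\n}$}] (a\p\n) at (3.2*\n-1.6,\y+1.2) {};
      \node[vtx,label={[lbl]above:$b_{\n}$}] (b\p\n) at (3.2*\n-0.4,\y+1.2) {};
      \draw[gray!60,line width=3pt] (a\p\n) -- (b\p\n);
    }
    \node[vtx,label={[lbl]above:{$a_2=b_2$}}] (z\p) at (5.4,\y+1.2) {};
  }
  \foreach \g/\h in {u00/a01,b01/v00,u01/z0,z0/v01,u02/a03,b03/v02,u03/v03} {
    \draw[myArc,red] (\g) -- (\h);
  }
  \foreach \g/\h in {u10/v10,u11/a11,b11/v11,u12/z1,z1/v12,u13/a13,b13/v13} {
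    \draw[myArc,blue] (\g) -- (\h);
  }
\end{tikzpicture}
\caption{The two states of a variable with $q=2$ occurrences. The slots are $f_j=u_jv_j$, and the block $P_j$ runs from $a_j$ to $b_j$. The gray bars are $P_1=B_{k_1}$ and $P_3=B_{k_2}$, and $P_2$ is a spacer. Each slot is itself part of some $B_w$, so vertices drawn apart may coincide.}
\label{fig:row}
\end{figure}

\subsection{$\NP$-hardness for Subcubic Digraphs (Proof of Theorem~\ref{thm:directed})}\label{sec:proof}

\subsubsection{Correctness of Reduction}

For an assignment $\phi$, put $F_\phi=\bigcup_{x\in X}R_x^{\phi(x)}$.

\begin{claim}\label{cl:factors}
Every vertex of $D$ has in-degree and out-degree two, and the $(1,1)$-factors of $D$ are precisely the sets $F_\phi$.
\end{claim}

\begin{proof}
Each vertex is either the tail of exactly one slot or the last vertex of exactly one block, but not both. That slot or block appears in exactly one row, and this row supplies all arcs leaving the vertex. The same holds for entering arcs, with heads and first vertices.

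Consider the row of $x$. Write $f_j=u_jv_j$, and let $P_j$ run from $a_j$ to $b_j$. List the arcs of $R_x^0\cup R_x^1$ in the cyclic order
\[
u_0v_0,\ \ u_0a_1,\ u_1a_1,\ \dots,\ u_{r-1}a_r,\ u_ra_r,\ \ u_rv_r,\ \ b_rv_r,\ b_rv_{r-1},\ \dots,\ b_1v_1,\ b_1v_0 .
\]
They belong alternately to $R_x^1$ and $R_x^0$. The cyclically consecutive pairs in this list are, in turn, the sets of all arcs of $D$ leaving $u_0$, entering $a_1$, leaving $u_1$, and so on, up to leaving $b_1$ and entering $v_0$. Over all rows, this accounts for the leaving arcs and the entering arcs of every vertex. Hence all in- and out-degrees are two, and an arc set is a $(1,1)$-factor if and only if it contains exactly one arc of each consecutive pair in each list. This means that, for every $x$, it meets the list of $x$ in exactly $R_x^0$ or exactly $R_x^1$.
\end{proof}

\begin{claim}\label{cl:cycles}
Each $F_\phi$ consists of exactly two cycles, one through $t_\top$ and the other through $t_\bot$. The vertex $s$ is on the first if $\phi$ satisfies $\Phi$, and on the second otherwise.
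\end{claim}

\begin{proof}
Start with the two dicycles $B_\top$ and $B_\bot$. For $k=N,N-1,\dots,1$, insert $B_k$ into the slot $e_{k,\phi(x_k)}$. This slot is available: it belongs to $B_{\nxt(k,\phi(x_k))}$, which is already in place, and no earlier step has used it. Then insert each spacer in the row of each variable $x$ into the slot on its left if $\phi(x)=0$, and on its right if $\phi(x)=1$. These slots are also available, as all blocks of a row move in the same direction.

An insertion only lengthens a cycle, so we end with two disjoint dicycles covering $D$, one through $t_\top$ and the other through $t_\bot$. Their arcs are those created by the insertions and the one empty slot of each row, which together form $F_\phi$. Each $B_k$ was put on the same cycle as $B_{\nxt(k,\phi(x_k))}$. Following the walk of $\phi$ from node $1$, we see that $s$ is on the same cycle as $t_w$, where $w$ is the sink at which the walk ends.
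\end{proof}

\subsubsection{Parity and Degree Restriction}

For $t\in\{t_\top,t_\bot\}$, construct a digraph $D_t$ from $D$ as follows. Replace each vertex $v$ by a dipath $Q_v$ from $v^-$ to $v^+$, which has three vertices if $v\in\{s,t\}$ and four vertices otherwise. Replace each arc $uv$ by $u^+v^-$. This takes polynomial time, and $D_t$ is subcubic by Claim~\ref{cl:factors}.

Every arc of $Q_v$ meets an internal vertex of $Q_v$, which has only two incident arcs, and so it lies in every $(1,1)$-factor. Thus the $(1,1)$-factors of $D_t$ correspond bijectively to those of $D$, and a cycle $C$ of $D$ becomes a cycle of length
\[ 4|V(C)|-|V(C)\cap\{s,t\}|. \]
Consequently, the two cycles of $F_\phi$ both become even if $s$ and $t$ are on the same cycle, and both become odd if not. By Claim~\ref{cl:cycles}, the outcome is as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & $\phi$ satisfies $\Phi$ & $\phi$ does not satisfy $\Phi$\\
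\midrule
$t=t_\top$ & two even cycles & two odd cycles\\
$t=t_\bot$ & two odd cycles & two even cycles\\
\bottomrule
\end{tabular}
\end{center}
By Claim~\ref{cl:factors}, there are no other $(1,1)$-factors. Hence $\Phi\mapsto D_{t_\top}$ reduces \textsc{3-SAT} to both \textsc{$\forall$Even} and \textsc{$\exists$Even $(1,1)$-Factor}, and $\Phi\mapsto D_{t_\bot}$ reduces it to both \textsc{$\forall$Odd} and \textsc{$\exists$Odd $(1,1)$-Factor}. Theorem~\ref{thm:directed} follows. \qed

\section{Undirected Problems}\label{sec:undirected}

The same instances give the undirected half of the theorem.

\begin{theorem}\label{thm:undirected}
For simple subcubic undirected graphs, each of \textsc{$\forall$Odd}, \textsc{$\forall$Even}, \textsc{$\exists$Odd}, and \textsc{$\exists$Even $2$-Factor} is $\NP$-complete. The hardness persists for instances in which every $2$-factor consists of exactly two cycles.
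\end{theorem}

\begin{proof}
Let $G_t$ be the underlying undirected graph of $D_t$; it is simple and subcubic. Every $(1,1)$-factor of $D_t$ is a $2$-factor of $G_t$. Conversely, a $2$-factor of $G_t$ contains all edges of every $Q_v$, since each of them meets a vertex of degree two. It therefore contains exactly one further edge at $v^-$ and exactly one at $v^+$. In $D_t$, the former enters $v^-$ and the latter leaves $v^+$, so the $2$-factor is a $(1,1)$-factor of $D_t$. The two graphs thus have the same cycle-factors, and the table above applies to $G_t$.
\end{proof}

\begin{remark}\label{rem:size}
For each of the eight problems, the cycle-factors with the required property are in bijection with the satisfying assignments of $\Phi$. Also, $D$ has one vertex for each of the $2N$ slots and one for each of the $2N-|X|$ blocks, so $D_t$ and $G_t$ have fewer than $48m$ vertices. Under the Exponential Time Hypothesis, \textsc{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}. Under that hypothesis, therefore, none of the eight problems can be solved in time $2^{o(n)}$ on subcubic graphs with $n$ vertices.
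\end{remark}

\end{document}
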